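\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{\bfseries Tuza's Problem for Large Cliques and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, write $\nu_k(G)$ for the largest number of edge-disjoint $k$-cliques and $\tau_k(G)$ for the least number of edges whose removal destroys all $k$-cliques. Trivially $\tau_k(G)\le\binom k2\nu_k(G)$, while Yuster proved that $\tau_k(G)\le\lfloor k^2/4\rfloor\nu_k(G)+o(n^2)$ for $n$-vertex graphs. In this paper, we show that the trivial bound is asymptotically best possible: for all large $k$, some simple $k$-partite graph has $\nu_k=1$ and $\tau_k>k^2/2-k^{11/6}$. We also determine, for every fixed $m\ge2$, the asymptotic value of the Aharoni--Zerbib function $h(k,m)$, the extremal ratio of the $m$-cover number to the $m$-matching number of a $k$-uniform hypergraph. It is $(1-o(1))\binom km$. The best previous lower bound was $(1-o(1))(k/m)^m$.
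\end{abstract}

\section{Introduction}
Graphs and hypergraphs in this paper are finite and have no multiple edges. For a graph $G$, let $\nu_k(G)$ be the largest size of a family of edge-disjoint copies of $K_k$, and let $\tau_k(G)$ be the smallest size of an edge set that meets every copy of $K_k$. Deleting all edges of a largest such family leaves no $K_k$, so
$
\nu_k(G)\le\tau_k(G)\le\binom k2\nu_k(G).
$
Tuza~\cite{Tuz90} conjectured that $\tau_3(G)\le2\nu_3(G)$ for every graph $G$. Haxell~\cite{Hax99} obtained the coefficient $66/23$, and a recent preprint of Vuong~\cite{Vuo26} gives $8/3$.

For larger cliques, the best coefficient was not known even asymptotically. Extending a theorem of Krivelevich~\cite{Kri95}, Yuster~\cite{Yus12} proved that $\tau_k(G)$ is at most $\lfloor k^2/4\rfloor$ times its fractional relaxation. By a theorem of Haxell and R\"odl~\cite{HR01}, it follows that for fixed $k$ every $n$-vertex graph satisfies
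\begin{equation}\label{eq:yuster}
\tau_k(G)\le\lfloor k^2/4\rfloor\,\nu_k(G)+o(n^2).
\end{equation}
For $k=3$ this is Tuza's inequality with an error term. Tang and Diao~\cite{TD18} noted that $\tau_k(K_n)/\nu_k(K_n)$ tends to $k/2$, and suggested that the coefficient for general graphs lies between $k/2$ and $\binom k2$.

Aharoni and Zerbib~\cite{AZ20} placed these questions in a wider setting. Let $H$ be a family of sets, each of size at least $m$. An \emph{$m$-matching} is a subfamily in which any two members share fewer than $m$ points. An \emph{$m$-cover} is a family of $m$-sets such that every member of $H$ contains one of them. Let $\nu^{(m)}(H)$ be the largest size of an $m$-matching and $\tau^{(m)}(H)$ the smallest size of an $m$-cover. With $H$ ranging over nonempty $k$-uniform hypergraphs, define
\[
h(k,m)=\sup_H\frac{\tau^{(m)}(H)}{\nu^{(m)}(H)},
\qquad
g(k,m)=\max\{\tau^{(m)}(H):\nu^{(m)}(H)=1\}.
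\]
Then $g(k,m)\le h(k,m)\le\binom km$. If $H$ is the family of $k$-cliques of $G$, then $\nu^{(2)}(H)=\nu_k(G)$ and $\tau^{(2)}(H)=\tau_k(G)$. Aharoni and Zerbib posed the problem of estimating $g$ and $h$, and made the following conjecture, whose case $(k,m)=(3,2)$ implies Tuza's.

\begin{conjecture}[Aharoni--Zerbib]\label{conj:AZ}
For all $m\le k$, we have $h(k,m)=g(k,m)$.
\end{conjecture}

Most later work concerns $m=k-1$; see~\cite{BMS22,GS25,Par25,Wan26}. For fixed $m$ and large $k$, the best bounds that we know of are those of~\cite{AZ20}. There, a join of $m$ projective planes gives
$
g(k,m)\ge(1-o(1))(k/m)^m.
$
For $m=2$, the same paper shows that
\[
\left(\frac14-o(1)\right)k^2\le g(k,2)<\binom k2,
\]
and that the lower bound is asymptotically exact for fractional covers. It also proves $g(4,2)=4$, and Parker~\cite{Par25} proved $6\le g(5,2)\le7$.

For $m\ge3$, an elementary argument keeps $g(k,m)$ away from the trivial bound.

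\begin{proposition}\label{prop:upper}
For every fixed $m\ge3$ and all sufficiently large $k$, we have $g(k,m)\le0.92\binom km$.
\end{proposition}

\begin{proof}
Given $r\ge2$ and a set $X$, split $X$ into halves $X_1,X_2$ as evenly as possible. Let $T_r(X)$ consist of the $r$-subsets of $X$ that lie in $X_1$ or have an even number of points in $X_1$. Every $(r+1)$-subset of $X$ contains a member of $T_r(X)$, and $|T_r(X)|\le(5/8+o(1))\binom{|X|}r$ as $|X|\to\infty$.

Let $H$ be $k$-uniform with $\nu^{(m)}(H)=1$. If any two edges share more than $m$ points, then $T_m(A)$ is an $m$-cover for any $A\in H$, and we are done. Otherwise, take $A,B\in H$ with $|A\cap B|=m$, and partition $A\setminus B$ into $X$ and $W$ with $|W|=\lfloor k/(2m)\rfloor$. Consider the $m$-subsets of $A$ that meet $A\cap B$, the $m$-subsets of $X$, and the sets $\{w\}\cup S$ with $w\in W$ and $S\in T_{m-1}(B\setminus A)$. An edge meeting $A\cap B$ contains a set of the first kind. Any other edge has at least $m$ points in each of $A\setminus B$ and $B\setminus A$. It contains a set of the second kind if it misses $W$, and one of the third kind otherwise. Hence
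\[
\tau^{(m)}(H)\le\left(\Bigl(1-\frac1{2m}\Bigr)^m+\frac5{16}+o(1)\right)\binom km,
\]
and the result follows from $\exp(-1/2)+5/16<0.92$.
\end{proof}

Our two main results show that the trivial bound is asymptotically sharp in the remaining cases, namely for $g(k,2)$ and for $h(k,m)$.

\begin{theorem}\label{thm:cliques}
For every sufficiently large $k$, there is a $k$-partite graph $G$ with
\[
\nu_k(G)=1\qquad\text{and}\qquad\tau_k(G)>\frac{k^2}2-k^{11/6}.
\]
In particular, $g(k,2)=(1-o(1))\binom k2$.
\end{theorem}

\begin{theorem}\label{thm:h}
For every fixed $m\ge2$, we have $h(k,m)=(1-o(1))\binom km$ as $k\to\infty$.
\end{theorem}

Thus the best coefficient in Tuza's problem for $K_k$ is $(1/2+o(1))k^2$, and for large $k$ the error term in~\eqref{eq:yuster} cannot be dropped. Together with Proposition~\ref{prop:upper}, the theorems show that Conjecture~\ref{conj:AZ} holds asymptotically for $m=2$, and fails for every fixed $m\ge3$ once $k$ is large.\footnote{In the arXiv version of~\cite{AZ20}, the proof of $g(k,2)<\binom k2$ passes through the estimate $\tau^{(2)}\le\binom k2-\binom{\min\{r,\lceil k/2\rceil\}}2$, where $r$ is the largest intersection of two edges. The cover used there requires $r\le\lceil k/2\rceil$. For larger $r$ the argument gives $\binom r2+(k-r)^2$, which is still less than $\binom k2$. Our example has $r=k-o(k^{5/6})$, so there is no conflict.}

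\medskip
\noindent
\textbf{Notation.}
We write $[n]=\{1,\ldots,n\}$, and logarithms are natural. For a graph $F$ and disjoint vertex sets $X,Y$, the number of edges inside $X$ is $e_F(X)$, and the number of edges between $X$ and $Y$ is $e_F(X,Y)$. The set of vertices with a neighbor in $X$ is $N_F(X)$. A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\section{Key lemmas}\label{sec:key}

This section collects the tools for the two constructions. We use the following form of Chernoff's inequality; see~\cite[Chapter~2]{JLR00}. If $X$ is binomial, then $\mathbb P(X\ge2\mu)\le\exp(-\mu/3)$ whenever $\mathbb EX\le\mu$, and $\mathbb P(X\le\mu/2)\le\exp(-\mu/8)$ whenever $\mathbb EX\ge\mu$.

The first lemma is a routine padding argument. It allows us to work with sets of different sizes.

\begin{lemma}\label{lem:padding}
Let $\cA$ be a nonempty finite family of sets whose sizes lie between $m$ and $k$.
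\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a $k$-uniform hypergraph $H$ with $\nu^{(m)}(H)=\nu^{(m)}(\cA)$ and $\tau^{(m)}(H)=\tau^{(m)}(\cA)$.
\item Suppose that $m=2$, and that the ground set is partitioned into $k-1$ classes so that each member of $\cA$ has at most one point in each class. Then there is a $k$-partite graph $G$ with $\nu_k(G)=\nu^{(2)}(\cA)$ and $\tau_k(G)=\tau^{(2)}(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\tau^{(m)}(\cA)$. Replace each $A\in\cA$ with $|A|<k$ by $N$ extensions, each obtained by adding $k-|A|$ new points that are used nowhere else. Let $H$ be the resulting hypergraph. Two extensions of the same set share at least $m$ points, and all other intersections are unchanged. Hence $\nu^{(m)}(H)=\nu^{(m)}(\cA)$, and clearly $\tau^{(m)}(H)\le N$.

If $F$ is a family of fewer than $N$ sets of size $m$, then some $A\in\cA$ contains no member of $F$. If $|A|=k$, then $A\in H$. Otherwise each member of $F$ lies in at most one extension of $A$, so some extension contains no member of $F$. Thus $F$ is not an $m$-cover of $H$, which proves (i).

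For (ii), create a $k$th class, and put the new points of each extension of $A$ in the classes missed by $A$, one in each. Let $G$ be the union of the complete graphs on the edges of $H$. Then $G$ is $k$-partite, so every $k$-clique has a vertex in the $k$th class. This vertex is new, and its closed neighborhood is a single edge of $H$. Hence the $k$-cliques of $G$ are exactly the edges of $H$.
\end{proof}

The next lemma provides many sets that pairwise intersect, and that mostly continue to do so after an arbitrary small set $Z$ is deleted. The set $J(Z)$ lists the possible exceptions.

\begin{lemma}\label{lem:system}
Fix $m\ge2$, let $q$ be a sufficiently large integer, and put
\[
t=\lceil(\log q)^2\rceil,\qquad p=6tq,\qquad M=q^{2m}.
\]
Let $U$ be a union of $p$ disjoint classes of size $q$. There are sets $P_1,\ldots,P_M\subseteq U$, each with exactly one point in each class, such that the following hold, where
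\[
J(Z)=\{j\in[M]:|P_j\cap Z|\ge t\}\qquad(Z\subseteq U).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $i\ne j$, $j\notin J(Z)$ and $i\notin J(Z')$, then $|(P_i\setminus Z)\cap(P_j\setminus Z')|\ge m$.
\item If $|Z|\le q$, then $|J(Z)|\le|Z|$.
\item For $1\le b\le m$, every $b$-subset of $U$ lies in $P_i$ for at most $2M/q^b$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the point of each $P_i$ in each class uniformly and independently. For $i\ne j$, the variable $|P_i\cap P_j|$ is binomial with mean $6t$. Hence, with probability at least $1-M^2\exp(-3t/4)=1-o(1)$, all these intersections have at least $3t$ points. In the situation of (i), each of $Z$ and $Z'$ contains fewer than $t$ points of $P_i\cap P_j$. So at least $t\ge m$ points remain.

For (ii), note that $J(\varnothing)=\varnothing$. If $|Z|=r$ with $1\le r\le q$, then the events $j\in J(Z)$ are independent, and each has probability at most $\binom rtq^{-t}\le1/t!$. Therefore (ii) fails with probability at most
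\[
\sum_{r=1}^q(pq)^rM^r\left(\frac1{t!}\right)^r=o(1),
\]
since $t!$ grows faster than every power of $q$.

Finally, the number of indices $i$ for which $P_i$ contains a given $b$-set is binomial with mean at most $M/q^b$, and $M/q^b\ge q$. Thus (iii) fails with probability at most $m(pq)^m\exp(-q/3)=o(1)$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $s\ge2$, and let $V_1,\ldots,V_r$ be disjoint vertex sets of a graph $F$, each of size at least $s$. If $F$ has fewer than $\binom s2$ edges, then some independent set of $F$ has two vertices in every $V_i$.
\end{lemma}

\begin{proof}
We may assume that $|V_i|=s$ for all $i$ and that $F$ has no other vertices. We use induction on $s$. If $s=2$, then $F$ has no edges. For $s\ge3$, delete one uniformly random vertex from each $V_i$, independently. An edge survives with probability $1-2/s$ or $(1-1/s)^2$, and the latter is the larger. So the expected number of surviving edges is at most
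\[
\left(\binom s2-1\right)\frac{(s-1)^2}{s^2}
=\binom{s-1}2\frac{s^2-1}{s^2}<\binom{s-1}2.
\]
Apply the induction hypothesis to an outcome with fewer than $\binom{s-1}2$ edges.
\end{proof}

The last lemma is a standard application of the deletion method, as in Erd\H os and Hajnal~\cite{EH66}.

\begin{lemma}\label{lem:base}
For $0<\varepsilon<1$ and $u\ge2$, there is $c>0$ with the following property. For every sufficiently large integer $M$, there are $n$ and a linear $u$-uniform hypergraph on $n$ vertices, with maximum degree at most $M$, in which every set of at least $\varepsilon n$ vertices contains at least $cnM$ edges.
\end{lemma}

\begin{proof}
Put $c=\varepsilon^u/(9u)$, and let $n$ be large in terms of $M$. Select each $u$-subset of $[n]$ independently with probability $\pi=M/\bigl(2\binom{n-1}{u-1}\bigr)$. A given set of $\lceil\varepsilon n\rceil$ vertices contains on average $(1+o(1))\varepsilon^unM/(2u)\ge4cnM$ edges. So, with probability at least $1-2^n\exp(-cnM/2)=1-o(1)$, every such set contains at least $2cnM$ edges.

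Call an edge \emph{bad} if it shares two vertices with another edge or has a vertex of degree greater than $M$. Given that a fixed $u$-set is selected, it is bad with probability at most
\[
\binom u2\binom{n-2}{u-2}\pi+u\exp(-M/6)=u\exp(-M/6)+o(1).
\]
The expected number of edges is $nM/(2u)$, so for large $M$ the expected number of bad edges is at most $cnM/2$. Hence some outcome has the property of the first paragraph and at most $cnM$ bad edges. Delete the bad edges.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

In both constructions, each member of the family has a \emph{type} and contains a large set, the \emph{core} of that type. One way to intersect all members of another type is to take $m$ points of its core. This device comes from the maximal intersecting families of Erd\H os and Lov\'asz~\cite{EL75}. On its own it allows too few types, since a cover can dispose of a type with one $m$-subset of its core.

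We therefore let the sets $P_i$ of Lemma~\ref{lem:system} supply almost all the intersections. To avoid a proposed cover, a member discards a small part $Z$ of $P_i$, and takes points only from the cores indexed by $J(Z)$. This allows far more than $k^m$ types, while the core still makes up almost all of each member.

\subsection{Proof of Theorem~\ref{thm:cliques}}

Let $k$ be sufficiently large, and put
\[
\eta=k^{-1/6},\qquad q=\lfloor k^{0.82}\rfloor,\qquad
s=\lceil k^{0.17}\rceil,\qquad z=\lfloor k^{0.6}\rfloor.
\]
Apply Lemma~\ref{lem:system} with $m=2$ to obtain $t$, $p$, $M=q^4$, $U$, $P_1,\ldots,P_M$ and $J$. Set $n=k-1-p$. Comparing exponents gives
\begin{equation}\label{eq:parameters}
\begin{gathered}
p+zs=o(\eta k),\qquad t=o(\eta s),\qquad zs^2\le n,\\
16k^2/q^2\le z\le q,\qquad ks/q=o(\eta z),\qquad k^2\log k=o(\eta M).
\end{gathered}
\end{equation}
Let $W=[M]\times[n]$ be disjoint from $U$. Its \emph{rows} are the sets $\{i\}\times[n]$, and its \emph{columns} are the sets $[M]\times\{y\}$. The $p$ classes of $U$ and the $n$ columns partition $U\cup W$ into $k-1$ classes.

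\medskip
\noindent\textbf{Step 1: The family.}

Independently for each $i\in[M]$, choose a uniformly random sequence $B_{i,1},\ldots,B_{i,z}$ of pairwise disjoint $s$-subsets of $[n]$, called the \emph{blocks} of $i$. Let $R_i$ be their union, and define the core
\[
C_i=\{i\}\times([n]\setminus R_i).
\]
For $i\ne j$ and $a\in[z]$, the probability that $|B_{i,a}\cap R_j|\ge t$ is at most $\binom st(zs/n)^t\le1/t!$. Since $M^2z/t!=o(1)$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:overlap}
|B_{i,a}\cap R_j|<t\qquad(i\ne j,\ a\in[z]).
\end{equation}

A \emph{set of type $i$} is a set
\[
A=C_i\cup(P_i\setminus Z)\cup Y,
\]
where $Z\subseteq U$, the set $Y\subseteq[M]\times R_i$ has at most one point in each column, and
\[
|Y\cap C_j|\ge2\qquad\text{for every }j\in J(Z)\setminus\{i\}.
\]
Let $\cA$ be the family of all sets of all types. It is nonempty, as we may take $Z=Y=\varnothing$. Since $C_i$ and $Y$ use different columns, each member of $\cA$ has at most one point in each of the $k-1$ classes.

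Two sets of the same type share their core. Now let $A$ and $A'$ have types $i\ne j$ and be defined using $Z$ and $Z'$, respectively. If $j\in J(Z)$, then $A$ has two points in $C_j\subseteq A'$. The case $i\in J(Z')$ is symmetric. In the remaining case, $|A\cap A'|\ge2$ by Lemma~\ref{lem:system}(i). Hence $\nu^{(2)}(\cA)=1$.

By Lemma~\ref{lem:padding}(ii), it now suffices to choose the blocks so that every graph $F$ on $U\cup W$ with at most
\begin{equation}\label{eq:F-size}
(1-2\eta)\frac{k^2}2=\frac{k^2}2-k^{11/6}
\end{equation}
edges has an independent set that belongs to $\cA$.

\medskip
\noindent\textbf{Step 2: A procedure for avoiding $F$.}

Fix such a graph $F$. Call $i\in[M]$ \emph{clean} if no edge of $F$ meets row $i$, and
\[
e_F(P_i)\le8k^2/q^2,\qquad e_F(P_i,W)\le8k^2/q.
\]
This notion does not depend on the blocks. By Lemma~\ref{lem:system}(iii),
\[
\sum_{i=1}^Me_F(P_i)\le k^2M/q^2,\qquad
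\sum_{i=1}^Me_F(P_i,W)\le k^2M/q.
\]
Hence each of the two inequalities in the definition fails for at most $M/8$ indices. The edges of $F$ meet at most $k^2\le M/4$ rows. So at least $M/2$ indices are clean.

For a clean $i$, form $Z_0$ by taking, according to a fixed rule, one endpoint of every edge of $F$ inside $P_i$. Then $|Z_0|\le z/2$ by~\eqref{eq:parameters}. For $a=1,\ldots,z$ in turn, proceed as follows. If
\[
J(Z_{a-1})\setminus\{i,j_1,\ldots,j_{a-1}\}
\]
is empty, stop. Otherwise, let $j_a$ be its least element, and set
\[
S_a=\{j_a\}\times B_{i,a},\qquad
Z_a=Z_{a-1}\cup(N_F(S_a)\cap P_i).
\]
Let $b\le z$ be the number of completed rounds, and put $S=S_1\cup\cdots\cup S_b$ and $Z=Z_b$. Call $i$ \emph{good} if
\begin{equation}\label{eq:good}
e_F(S)<\binom{s-t}2\qquad\text{and}\qquad e_F(S,P_i)\le\frac z2.
\end{equation}

We claim that if~\eqref{eq:overlap} holds and $i$ is good, then some set of type $i$ is independent in $F$. Indeed, $|Z|\le|Z_0|+e_F(S,P_i)\le z\le q$, so $|J(Z)|\le z$ by Lemma~\ref{lem:system}(ii). Since $J$ is monotone, $j_1,\ldots,j_b\in J(Z)$. Moreover,
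\[
J(Z)\setminus\{i\}=\{j_1,\ldots,j_b\}.
\]
This follows from the stopping rule if $b<z$, and from $|J(Z)|\le z$ if $b=z$.

By~\eqref{eq:overlap}, each set $S_a\cap C_{j_a}$ has at least $s-t$ points. Lemma~\ref{lem:double}, applied to $F[S]$, gives an independent set $Y\subseteq S$ with two points in each of these sets. The blocks of $i$ are disjoint, so the points of $Y$ lie in distinct columns of $[M]\times R_i$. Thus $A=C_i\cup(P_i\setminus Z)\cup Y$ has type $i$. No edge of $F$ meets $C_i$, because $i$ is clean. No edge lies in $P_i\setminus Z$, because $Z_0\subseteq Z$. No edge joins $Y$ to $P_i\setminus Z$, because $N_F(S)\cap P_i\subseteq Z$. Hence $A$ is independent, as claimed.

\medskip
\noindent\textbf{Step 3: The existence of a good index.}

Keep $F$ and a clean index $i$ fixed, and put
\[
\theta=\frac s{n-zs}=(1+o(\eta))\frac sk.
\]
Reveal the blocks of $i$ one at a time. The blocks $B_{i,1},\ldots,B_{i,a-1}$ determine whether round $a$ is completed and, if so, the row $j_a$ that it visits. Given these blocks, $B_{i,a}$ is a uniformly random $s$-subset of a set of size at least $n-zs$. Therefore a prescribed point of row $j_a$ lies in $S_a$ with conditional probability at most $\theta$, and two prescribed points of that row do so with conditional probability at most $\theta^2$.

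No row is visited twice. It follows that, for distinct $x,y\in W$,
\begin{equation}\label{eq:pairs}
\mathbb P(x\in S)\le\theta,\qquad\mathbb P(x,y\in S)\le\theta^2.
\end{equation}
To see the second bound when $x$ and $y$ lie in different rows, consider the first round that visits one of these rows. It selects the relevant point with conditional probability at most $\theta$. Given everything up to and including this round, the other point is selected later with probability at most $\theta$.

By~\eqref{eq:parameters}, we have $\binom{s-t}2=(1-o(\eta))s^2/2$. Hence~\eqref{eq:F-size}, \eqref{eq:pairs} and Markov's inequality give
\[
\mathbb P\left(e_F(S)\ge\binom{s-t}2\right)
\le\frac{\theta^2(1-2\eta)k^2/2}{\binom{s-t}2}
=1-2\eta+o(\eta).
\]
Similarly,
\[
\mathbb P\left(e_F(S,P_i)>\frac z2\right)
\le\frac{16\theta k^2}{qz}=O\left(\frac{ks}{qz}\right)=o(\eta).
\]
These estimates are uniform in $F$ and $i$. So $i$ is good with probability at least $\eta$.

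Whether $i$ is good depends only on the blocks of $i$. Therefore the probability that no clean index is good for $F$ is at most $\exp(-\eta M/2)$. Since $|U\cup W|\le k^5$, there are at most $k^{10k^2}$ choices of $F$, and
\[
k^{10k^2}\exp(-\eta M/2)=o(1)
\]
by~\eqref{eq:parameters}. Thus we can choose the blocks so that~\eqref{eq:overlap} holds and every $F$ has a good index. By Step~2, this choice gives $\tau^{(2)}(\cA)>k^2/2-k^{11/6}$, and Theorem~\ref{thm:cliques} follows.\qed

\subsection{Proof of Theorem~\ref{thm:h}}

Only the lower bound needs proof. Fix $m\ge2$ and $0<\varepsilon<1/3$, and put
\[
u=\left\lceil\frac{3m^m}{\varepsilon^{m+1}}\right\rceil,
\qquad q=\lfloor k^{1-1/(2m)}\rfloor.
\]
All asymptotic statements refer to $k\to\infty$. Take $p$ and $M=q^{2m}$ from Lemma~\ref{lem:system}, and set
\[
\kappa=k-u(p+mq),\qquad K=\binom\kappa m,\qquad
\theta=\frac m{\varepsilon\kappa}.
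\]
For large $k$, we have
\begin{equation}\label{eq:parameters2}
\kappa=(1-o(1))k,\qquad\theta\le\frac1q,\qquad
(k/q)^m=o(q),\qquad k^m=o(M).
\end{equation}
Let $\cB$ be the hypergraph on $n$ vertices given by Lemma~\ref{lem:base}, with constant $c=c(\varepsilon,u)$. Below, $v,w$ denote vertices of $\cB$, and $e,f$ denote its edges.

\medskip
\noindent\textbf{Step 1: The family.}

For each edge $e$, take a core $C_e$ of size $\kappa$. For each vertex $v$, take a copy $U_v$ of the set $U$ in Lemma~\ref{lem:system}. All these sets are pairwise disjoint. Assign distinct indices in $[M]$ to the edges through $v$, and let $P_{v,e}\subseteq U_v$ be the set with the index assigned to $e$. For $Z\subseteq U_v$, let $J_v(Z)$ be the set of edges through $v$ whose indices belong to $J(Z)$.

A \emph{set of type $e$} is a set
\begin{equation}\label{eq:member}
A=C_e\cup\bigcup_{v\in e}\bigl((P_{v,e}\setminus Z_v)\cup Y_v\bigr),
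\end{equation}
where $Z_v\subseteq U_v$, $|Z_v|\le q$, and $Y_v$ consists of exactly $m$ points from $C_f$ for each $f\in J_v(Z_v)\setminus\{e\}$. By Lemma~\ref{lem:system}(ii), we have $|A|\le\kappa+u(p+mq)=k$. Let $\cA$ be the family of all these sets.

Two sets of the same type share their core. Suppose that $A$ and $A'$ have distinct types $e$ and $f$ with a common vertex $v$, and are defined using $Z_v$ and $Z_v'$. If $f\in J_v(Z_v)$ or $e\in J_v(Z_v')$, then they share $m$ points of a core. Otherwise they share $m$ points of $U_v$, by Lemma~\ref{lem:system}(i). So the members of an $m$-matching have pairwise disjoint types, and
\begin{equation}\label{eq:nu}
\nu^{(m)}(\cA)\le n/u.
\end{equation}

Let $F$ be any family of $m$-sets with $|F|\le(1-3\varepsilon)Kn/u$. We shall find a member of $\cA$ that contains no member of $F$.

\medskip
\noindent\textbf{Step 2: Choosing points in the cores.}

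Put $V_v=U_v\cup\bigcup_{f\ni v}C_f$. Since $\cB$ is linear, for $v\ne w$ the set $V_v\cap V_w$ equals $C_e$ if some edge $e$ contains both vertices, and is empty otherwise. Let $F_v$ consist of the members of $F$ that lie in $V_v$ but not in a single core. The families $F_v$ are pairwise disjoint.

Call $f$ \emph{heavy} if $C_f$ contains more than $(1-\varepsilon)K$ members of $F$. The heavy edges cover at most
\[
\frac{u|F|}{(1-\varepsilon)K}\le(1-2\varepsilon)n
\]
vertices. Also, at most $\varepsilon n$ vertices satisfy $|F_v|>K/(\varepsilon u)$. Hence the set $T$ of vertices $v$ that lie in no heavy edge and satisfy $|F_v|\le K/(\varepsilon u)$ has size at least $\varepsilon n$.

Fix $v\in T$. Independently for each $f\ni v$, choose $Y_{v,f}$ uniformly among the $m$-subsets of $C_f$ that are not in $F$. Put $Y_v^*=\bigcup_{f\ni v}Y_{v,f}$. There are at least $\varepsilon K$ choices for $Y_{v,f}$. So, for $1\le a\le m$, a given $a$-subset of $C_f$ lies in $Y_{v,f}$ with probability at most $\varepsilon^{-1}(m/\kappa)^a\le\theta^a$. By independence, any given $a$-subset of $V_v\setminus U_v$ lies in $Y_v^*$ with probability at most $\theta^a$.

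For $0\le b\le m$, let $X_b$ count the members of $F_v$ with $b$ points in $U_v$ and $m-b$ points in $Y_v^*$. By the choice of $u$ and~\eqref{eq:parameters2},
\[
\mathbb EX_0\le\frac{K\theta^m}{\varepsilon u}
\le\frac{m^m}{\varepsilon^{m+1}u}\le\frac13,
\qquad
\mathbb E\sum_{b=1}^m\frac{X_b}{q^b}\le\frac{|F_v|}{q^m}\le(k/q)^m.
\]
By Markov's inequality, we may fix an outcome with
\begin{equation}\label{eq:outcome}
X_0=0\qquad\text{and}\qquad\sum_{b=1}^m\frac{X_b}{q^b}\le3(k/q)^m.
\end{equation}
Since no $Y_{v,f}$ belongs to $F$, the set $Y_v^*$ then contains no member of $F$.

For $e\ni v$, let $N(v,e)$ be the number of members of $F$ contained in $P_{v,e}\cup Y_v^*$. Each of them has a point in $P_{v,e}$, and is therefore counted by some $X_b$ with $b\ge1$. Lemma~\ref{lem:system}(iii), \eqref{eq:outcome} and~\eqref{eq:parameters2} give
\[
\sum_{e\ni v}N(v,e)\le\sum_{b=1}^m\frac{2M}{q^b}X_b\le6M(k/q)^m=o(qM).
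\]
Make such a choice for every $v\in T$. Then only $o(nM)$ pairs $(v,e)$ with $v\in T\cap e$ satisfy $N(v,e)>q$.

\medskip
\noindent\textbf{Step 3: Choosing the type.}

Say that $e$ \emph{splits} an $m$-set $S$ if $S\subseteq\bigcup_{v\in e}V_v$, but $S\not\subseteq V_v$ for every $v\in e$. Each point lies in $V_v$ for at most $u$ vertices $v$, so at most $mu$ vertices $v$ have $V_v\cap S\ne\varnothing$. An edge that splits $S$ contains two of these vertices. By linearity, at most $(mu)^2$ edges split $S$. Furthermore, $S$ meets at most $m$ cores.

By~\eqref{eq:parameters2}, we have $|F|\le k^mn=o(nM)$, whereas $T$ contains at least $cnM$ edges. Hence some edge $e\subseteq T$ has all of the following properties:
\begin{enumerate}[label=(\alph*)]
\item $N(v,e)\le q$ for every $v\in e$;
\item $e$ splits no member of $F$;
\item $C_e$ meets no member of $F$.
\end{enumerate}
For $v\in e$, form $Z_v$ by taking one point of $P_{v,e}$ from each member of $F$ counted by $N(v,e)$. Then $|Z_v|\le q$ by (a). Let $Y_v$ be the union of the sets $Y_{v,f}$ over $f\in J_v(Z_v)\setminus\{e\}$, and define $A\in\cA$ by~\eqref{eq:member}.

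Suppose that $S\subseteq A$ for some $S\in F$. By (b), we have $S\subseteq V_v$ for some $v\in e$. Since $V_v\cap V_w=C_e$ for all other $w\in e$, property (c) gives
\[
S\subseteq(A\cap V_v)\setminus C_e=(P_{v,e}\setminus Z_v)\cup Y_v.
\]
But then $S$ is counted by $N(v,e)$, so it has a point in $Z_v$. This is a contradiction.

We conclude that $\tau^{(m)}(\cA)>(1-3\varepsilon)Kn/u$. By~\eqref{eq:nu} and Lemma~\ref{lem:padding}(i),
\[
h(k,m)\ge(1-3\varepsilon)\binom\kappa m=(1-3\varepsilon-o(1))\binom km.
\]
Since $\varepsilon$ may be arbitrarily small, Theorem~\ref{thm:h} follows.\qed

\section*{Declaration on the Use of Generative AI}
The proofs and the text of this paper were produced by an AI model.

\begin{thebibliography}{99}

\bibitem{AZ20}
R.~Aharoni and S.~Zerbib, A generalization of Tuza's conjecture, \emph{J. Graph Theory} 94 (2020), 445--462; arXiv:1611.07497.

\bibitem{BMS22}
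A.~Basit, D.~McGinnis, H.~Simmons, M.~Sinnwell and S.~Zerbib, Improved bounds on a generalization of Tuza's conjecture, \emph{Electron. J. Combin.} 29 (2022), P4.14.

\bibitem{EH66}
P.~Erd\H os and A.~Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{EL75}
P.~Erd\H os and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{GS25}
V.~Guruswami and S.~Sandeep, Approximate hypergraph vertex cover and generalized Tuza's conjecture, \emph{SIAM J. Discrete Math.} 39 (2025), 1312--1334.

\bibitem{Hax99}
P.~E.~Haxell, Packing and covering triangles in graphs, \emph{Discrete Math.} 195 (1999), 251--254.

\bibitem{HR01}
P.~E.~Haxell and V.~R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} 21 (2001), 13--38.

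\bibitem{JLR00}
S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Kri95}
M.~Krivelevich, On a conjecture of Tuza about packing and covering of triangles, \emph{Discrete Math.} 142 (1995), 281--286.

\bibitem{Par25}
A.~Parker, New bounds on a generalization of Tuza's conjecture, \emph{Electron. J. Combin.} 32 (2025), P2.20.

\bibitem{TD18}
Z.~Tang and Z.~Diao, Approximation algorithms on $k$-cycle covering and $k$-clique covering, arXiv:1807.06867.

\bibitem{Tuz90}
Zs.~Tuza, A conjecture on triangles of graphs, \emph{Graphs Combin.} 6 (1990), 373--380.

\bibitem{Vuo26}
Nguyen Minh Vuong, A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture, arXiv:2612.12882.

\bibitem{Wan26}
S.~Wang, A tight fractional version of generalized Tuza's conjecture, arXiv:2609.35836.

\bibitem{Yus12}
R.~Yuster, Dense graphs with a large triangle cover have a large triangle packing, \emph{Combin. Probab. Comput.} 21 (2012), 952--962.

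\end{thebibliography}

\end{document}
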